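\documentclass[11pt]{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{qu}[thm]{Question}

\DeclareMathOperator{\CSP}{CSP}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Betw}{Betw}
\DeclareMathOperator{\mi}{mi}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\lel}{ll}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\mn}{min}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fP}{\mathfrak{P}}

\title{A Complexity Dichotomy for CSPs over Several Linear Orders}
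\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bodirsky, Greiner, and Rydval proved that the constraint satisfaction problem (CSP) for the union of two temporal theories with disjoint signatures is in P or NP-complete. In such a problem, every constraint refers to only one of two linear orders. We prove the dichotomy for any number of orders and for constraints that mix the orders arbitrarily: the CSP of every finite-signature first-order reduct of the generic combination of $k$ copies of $(\Q;<)$ is in P or NP-complete. This confirms the Bodirsky--Pinsker conjecture for these structures. The case $k=2$ solves the open classification problem for the reducts of the random permutation. All tractable cases that need more than one order are described by a single kind of binary polymorphism. We also show that a conjecture of Bodirsky, Greiner, and Rydval about general combinations fails unless P${}={}$NP.
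\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The \emph{constraint satisfaction problem} of a structure $\fA$ with finite relational signature, $\CSP(\fA)$, asks whether a given conjunction of atomic formulas has a solution in $\fA$. For a theory $T$, the problem $\CSP(T)$ asks for a solution in some model of $T$. Reasoning tasks often involve several theories that share nothing but equality. Nelson and Oppen~\cite{NO79,Opp80} gave conditions under which polynomial-time procedures for the single theories can then be merged into a polynomial-time procedure for their union. It is a natural goal to find the exact border of tractability for such problems.

A basic test case is given by the \emph{temporal structures}, whose domain is $\Q$ and whose relations are first-order definable in $(\Q;<)$. Their CSPs were classified by Bodirsky and K\'ara~\cite{BK10}. Building on~\cite{BG20}, Bodirsky, Greiner, and Rydval~\cite{BGR22} showed that $\CSP(T_1\cup T_2)$ is in P or NP-complete whenever $T_1$ and $T_2$ are theories of temporal structures with disjoint finite signatures.

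These problems belong to a much larger family. Let
\[
\fP_k=(D;<_1,\dots,<_k)
\]
be the Fra\"iss\'e limit of the class of finite sets with $k$ linear orders. In the terminology of~\cite{BG20} it is the \emph{generic combination} of $k$ copies of $(\Q;<)$, and $\fP_2$ is known as the \emph{random permutation}. A \emph{first-order reduct} of $\fP_k$ is a structure on $D$ whose relations are first-order definable in $\fP_k$. It is a \emph{first-order expansion} of $\fP_k$ if $<_1,\dots,<_k$ are among its relations. The problems of~\cite{BGR22} are the CSPs of those first-order reducts of $\fP_2$ in which no relation involves both orders. This excludes, for example, the dominance order $x<_1y\wedge x<_2y$ and the adjacency relation of permutation graphs. Bodirsky and Greiner~\cite[Section~1.3]{BG20} considered the classification of all first-order reducts of $\fP_2$ to be beyond the available methods, and it is listed as an open problem in the concluding section of~\cite{BJMMS24}.

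\subsection{Contributions}
We give this classification for every $k$. Write $\mn_i$ for the binary minimum with respect to $<_i$.

\begin{defi}\label{def:mininj}
A \emph{min-injection} of $\fP_k$ is an injective operation $F\colon D^2\to D$ such that for all $i\in\{1,\dots,k\}$ and all $a,b,a',b'\in D$
\[
\mn_i(a,b)<_i\mn_i(a',b')\quad\Longrightarrow\quad F(a,b)<_iF(a',b').
\]
\end{defi}

The other notions in our main theorem, including the operations $\mi$, $\mx$, and $\lel$ of~\cite{BK10}, are explained in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
Let $k\geq1$ and let $\fA$ be a first-order reduct of $\fP_k$ with finite signature. Then $\CSP(\fA)$ is in P if $\fA$ is homomorphically equivalent to
\begin{enumerate}
\item a temporal structure preserved by a constant operation, by $\min$, $\mi$, $\mx$, $\lel$, or by one of their duals, or
\item a first-order reduct of $\fP_\ell$, for some $2\leq\ell\leq k$, that is preserved by a min-injection.
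\end{enumerate}
In all other cases $\fA$ pp-constructs $K_3$, and $\CSP(\fA)$ is NP-complete.
\end{thm}

The theorem rests on two results. The first treats structures in which all orders are available.

\begin{thm}\label{thm:exp}
Let $k\geq2$ and let $\fA$ be a first-order expansion of $\fP_k$ with finite signature. If, possibly after reversing some of the orders, $\fA$ is preserved by a min-injection, then $\CSP(\fA)$ is in P. If not, then $\fA$ pp-constructs $K_3$.
\end{thm}

The second shows that the orders can be made available. For $k\geq 2$, call $<_j$ \emph{redundant} for a first-order reduct $\fA$ of $\fP_k$ if all relations of $\fA$ are first-order definable from the other orders.

\begin{thm}\label{thm:orders}
Let $k\geq2$ and let $\fA$ be a first-order reduct of $\fP_k$ which is a model-complete core and for which no order is redundant. Then $\fA$ pp-constructs $(\fA;<_1,\dots,<_k)$.
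\end{thm}

For unions of theories we obtain an explicit list. The case $m=2$ is the dichotomy of~\cite{BGR22} (see also Remark~\ref{rem:source}).

\begin{thm}\label{thm:unions}
Let $\fA_1,\dots,\fA_m$ be temporal structures with pairwise disjoint finite signatures. Then $\CSP(\Th(\fA_1)\cup\dots\cup\Th(\fA_m))$ is in P if
\begin{enumerate}
\item every $\fA_i$ has a constant polymorphism, or
\item every $\fA_i$ is preserved by $\lel$ or by the dual of $\lel$, or
\item all but at most one of the $\fA_i$ are preserved by all permutations of $\Q$, and one of $\min$, $\mi$, $\mx$, or their duals preserves all of $\fA_1,\dots,\fA_m$.
\end{enumerate}
In all other cases it is NP-complete.
\end{thm}

Finally, \cite[Section~7]{BGR22} conjectures a similar classification for combinations of $\omega$-categorical structures that can prevent crosses. Proposition~\ref{prop:counter} shows that this conjecture is false unless P${}={}$NP.

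\subsection{Significance of the Result and Related Methods}
The Bodirsky--Pinsker conjecture~\cite{BPP21}, in the formulation of~\cite{BOP18}, states that a finite-signature first-order reduct of a finitely bounded homogeneous structure either pp-constructs $K_3$ or has a CSP in P. Theorem~\ref{thm:main} confirms it for every $\fP_k$.

Classifications of this kind often start from a list of the closed supergroups of the automorphism group of the base structure. For $\fP_2$ there are already 39 such groups~\cite{LP15}. Theorem~\ref{thm:orders} lets us work without any list. The recovery of linear orders from unstable NIP structures is a theme of Simon's work~\cite{Sim22}, and the first step of our argument, the exchange of two adjacent entries, is the device from Shelah's proof that such structures have the strict order property~\cite{She90}. We use no results from these sources.

Apart from~\cite{BGR22}, the closest classification is due to Bodirsky, Jonsson, Martin, Mottet, and Semani\v{s}inov\'a~\cite{BJMMS24}. It covers first-order expansions of algebraic powers of $(\Q;<)$, and separating the coordinates is a main step there, as it is in our Section~\ref{sec:exp}. In an algebraic power every coordinate has its own equality relation, whereas the orders of $\fP_k$ share one, and the tractable cases are different.

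The only classification that we use is the theorem of Bodirsky and K\'ara. In particular, our proofs do not depend on the results of~\cite{BGR22}.

\subsection{Outline of the Article}
Section~\ref{sec:prelim} collects the background. Section~\ref{sec:P} gives the algorithm for structures with a min-injection. Theorem~\ref{thm:exp} is proved in Section~\ref{sec:exp}, and Theorems~\ref{thm:orders} and~\ref{thm:main} are proved in Section~\ref{sec:orders}. In Section~\ref{sec:comb} we return to unions of theories.

\section{Preliminaries}\label{sec:prelim}
We write $[n]=\{1,\dots,n\}$. Structures are relational and at most countable, and operations are applied to tuples componentwise. A general reference for this section is~\cite{Bod21}.

\subsection{Model Theory and Universal Algebra}
Equalities and $\bot$ count as atomic formulas. A formula is \emph{primitive positive (pp)} if it is built from atomic formulas by $\wedge$ and $\exists$, and \emph{existential positive} if it is a disjunction of pp-formulas. A \emph{polymorphism} of $\fA$ is a homomorphism $\fA^n\to\fA$; we also say that it \emph{preserves} $\fA$.

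\begin{thm}[see~\cite{BN06,Bod21}]\label{thm:galois}
In an $\omega$-categorical structure, a relation is first-order definable, existentially positively definable, or pp-definable if and only if it is preserved by all automorphisms, all endomorphisms, or all polymorphisms, respectively.
\end{thm}

Two structures are \emph{homomorphically equivalent} if each has a homomorphism to the other. They then have the same CSP. A finite or $\omega$-categorical structure is a \emph{model-complete core} if every first-order formula is equivalent in it to an existential positive one. In such a structure, every orbit of tuples under the automorphism group is pp-definable.

\begin{thm}[\cite{Bod07}]\label{thm:core}
Every $\omega$-categorical structure is homomorphically equivalent to a finite or $\omega$-categorical model-complete core.
\end{thm}

We say that $\fA$ \emph{pp-constructs} $\fB$ if $\fB$ is homomorphically equivalent to a structure on some power $A^d$ whose relations, read as relations on $A$, are pp-definable in $\fA$.

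\begin{thm}[{\cite[Section~3]{BOP18}}]\label{thm:pp}
Pp-constructibility is transitive. If $\fA$ pp-constructs $\fB$ and both signatures are finite, then $\CSP(\fB)$ reduces to $\CSP(\fA)$ in polynomial time. An $\omega$-categorical model-complete core pp-constructs each of its expansions by finitely many singleton unary relations.
\end{thm}

In particular, $\CSP(\fA)$ is NP-hard if $\fA$ pp-constructs the complete graph $K_3$.

\subsection{Generic Combinations of Linear Orders}
Throughout, $H$ denotes $\Aut(\fP_k)$. A \emph{signed order} is one of the $2k$ relations $<_1,>_1,\dots,<_k,>_k$.

The structure $\fP_k$ is homogeneous and $\omega$-categorical, and every countable set with $k$ linear orders embeds into it. Two tuples lie in the same $H$-orbit if and only if each $<_i$ orders their entries in the same way. Permuting or reversing some of the orders gives a structure isomorphic to $\fP_k$, and for $k\geq 2$ deleting an order gives a structure isomorphic to $\fP_{k-1}$. The CSP of a first-order reduct with finite signature is in NP, since one can guess which variables are equal and how the $k$ orders arrange them.

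We often use the following consequence of homogeneity, which we call \emph{placement}. Let $S,T\subseteq D$ be finite. For each $i\in[k]$, choose a linear order on the disjoint union of $S$ and $T$ which agrees with $<_i$ on $S$ and on $T$. Then there is $\alpha\in H$ such that $\alpha(S)$ is disjoint from $T$ and each $<_i$ arranges $\alpha(S)\cup T$ in the chosen way.

An operation $g\colon D^n\to D$ is \emph{canonical} if, for all tuples $t^1,\dots,t^n$ of equal length, the $H$-orbit of $g(t^1,\dots,t^n)$ depends only on the $H$-orbits of $t^1,\dots,t^n$. The finite sets with $k$ linear orders form a Ramsey class~\cite{Sok13,Bod14}. Hence the canonisation theorem applies, in the following form.

\begin{thm}[\cite{BPT13,BP21}]\label{thm:canon}
For every $f\colon D^n\to D$ there is a canonical $g\colon D^n\to D$ which agrees on each finite subset of $D^n$ with an operation of the form $\alpha_0f(\alpha_1x_1,\dots,\alpha_nx_n)$, where $\alpha_0,\dots,\alpha_n\in H$.
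\end{thm}

If $f$ is injective, or preserves a first-order reduct of $\fP_k$, then the same holds for $g$. The second part of the next lemma is a form of Arrow's theorem on dictatorships; for $k=2$ compare~\cite{LP15}.

\begin{lem}\label{lem:arrow}
The only $H$-invariant equivalence relations on $D$ are equality and $D^2$. The only $H$-invariant strict linear orders on $D$ are the signed orders.
\end{lem}
\begin{proof}
The orbit of a pair of distinct elements is described by a vector in $\{+,-\}^k$ which records its direction in each order. Let $W$ be the set of vectors that occur in a given $H$-invariant transitive relation. If $w''_i\in\{w_i,w'_i\}$ for all $i$, then there are distinct $a,b,c$ such that $(a,b)$, $(b,c)$, and $(a,c)$ have the vectors $w$, $w'$, and $w''$. So $w,w'\in W$ implies $w''\in W$, and therefore $W$ is a product $W_1\times\dots\times W_k$. For an equivalence relation we have $W=-W$, so $W$ is empty or equals $\{+,-\}^k$. For a linear order we have $|W|=2^{k-1}$, so one factor is a singleton and all others equal $\{+,-\}$.
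\end{proof}

\subsection{Temporal Structures}
We identify $\fP_1$ with $(\Q;<)$. The \emph{dual} of a binary operation $f$ on $\Q$ is $(x,y)\mapsto-f(-x,-y)$. We say that $f$ \emph{refines the minimum} if $\min(a,b)<\min(a',b')$ implies $f(a,b)<f(a',b')$. The operations $\mi$ and $\mx$ refine the minimum, and for all $b,c>a$ they satisfy
\begin{gather*}
\mi(a,a)<\mi(b,a)=\mi(c,a)<\mi(a,b)=\mi(a,c),\\
\mx(a,b)=\mx(c,a)<\mx(a,a).
\end{gather*}
The injection $\lex$ orders $\Q^2$ lexicographically. The injection $\lel$ puts the pairs $(a,b)$ with $a\leq0$ first, ordered by $\lex(a,b)$, and then the pairs with $a>0$, ordered by $\lex(b,a)$. These properties determine which temporal structures the operations preserve.

\begin{thm}[{\cite[Theorem~50]{BK10}; for the algebraic form see \cite[Chapter~12]{Bod21}}]\label{thm:BK}
Let $\fA$ be a temporal structure with finite signature. If $\fA$ is preserved by a constant operation, by $\min$, $\mi$, $\mx$, $\lel$, or by one of their duals, then $\CSP(\fA)$ is in P. If not, then $\fA$ pp-constructs $K_3$.
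\end{thm}

A standard example of the second case is $(\Q;\Betw)$, where $\Betw(x,y,z)$ stands for $x<y<z\vee z<y<x$.

\section{Polynomial-Time Tractable Cases}\label{sec:P}

\subsection{Min-Injections}
We start with two ways of producing polymorphisms.

\begin{lem}\label{lem:compact}
Let $\fA$ be a first-order reduct of $\fP_k$. Suppose that for every finite $S\subseteq D$ some binary polymorphism of $\fA$ satisfies the conditions of Definition~\ref{def:mininj} on $S^2$. Then $\fA$ is preserved by a min-injection.
\end{lem}
\begin{proof}
Let $S_1\subseteq S_2\subseteq\cdots$ be finite sets with union $D$. Consider the restrictions to $S_n^2$ of the polymorphisms that satisfy the conditions on $S_n^2$. Up to composition with elements of $H$ from the left, there are finitely many, and at least one. By K\H{o}nig's lemma we can select one class for each $n$, compatibly with restriction. Composing with elements of $H$, we obtain representatives that extend each other. Their union is the required operation.
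\end{proof}

\begin{lem}\label{lem:lex}
Let $\fA$ be a first-order expansion of $\fP_k$ with a binary injective polymorphism. For every signed order $\prec$ there are a signed order $\prec^*$ and an injective polymorphism $f$ of $\fA$ such that
\[
f(a,b)\prec f(a',b')\quad\Longleftrightarrow\quad a\prec a'\ \vee\ (a=a'\wedge b\prec^*b').
\]
\end{lem}
\begin{proof}
By Theorem~\ref{thm:canon} there is a canonical binary injective polymorphism $f$. Write $(a,b)\lhd(a',b')$ for $f(a,b)\prec f(a',b')$. This is a linear order on $D^2$ which is invariant under $H\times H$. It holds whenever $a\prec a'$ and $b\prec b'$, because $f$ preserves $\prec$. Fix $c\prec c'$. Exchanging the arguments of $f$ if necessary, we may assume that $(c,c')\lhd(c',c)$.

Let $a\prec a'$ and let $b,b'$ be arbitrary. By placement there are $\alpha,\beta\in H$ with $a\prec\alpha c\prec\alpha c'\prec a'$, $b\prec\beta c'$, and $\beta c\prec b'$. Then
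\[
(a,b)\lhd(\alpha c,\beta c')\lhd(\alpha c',\beta c)\lhd(a',b').
\]
Finally, the linear order $\{(b,b')\mid(a,b)\lhd(a,b')\}$ does not depend on $a$ and is $H$-invariant. By Lemma~\ref{lem:arrow} it is a signed order $\prec^*$.
\end{proof}

For a single order, min-injections describe a known class. The following lemma is a variant of facts about $\lel$ and $\lex$ from~\cite{BK10}.

\begin{lem}\label{lem:ll}
A temporal structure is preserved by $\lel$ if and only if it is preserved by a min-injection of $(\Q;<)$.
\end{lem}
\begin{proof}
Suppose that $\lel$ preserves $\fA$, and let $v_1<\dots<v_n$ be rationals. Put $g_n\coloneqq\lel$ and, for $m<n$,
\[
g_m(x,y)\coloneqq\lel\big(x-v_m,\ \lel(y-v_m,\ g_{m+1}(x,y))\big).
\]
These are injective polymorphisms of $\fA$. On $\{v_m,\dots,v_n\}^2$, the operation $g_m$ puts the pairs with an entry $v_m$ below all other pairs, and it orders the other pairs as $g_{m+1}$ does. By downward induction, $g_1$ refines the minimum on $\{v_1,\dots,v_n\}^2$. Now apply Lemma~\ref{lem:compact}.

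Conversely, let $F$ be a min-injection that preserves $\fA$. It also preserves $<$, so Lemma~\ref{lem:lex}, applied to $(\fA;<)$ and $<$, gives a polymorphism $f$. Whether $<^*$ is $<$ or $>$, the operation $f(x,f(x,y))$ orders $\Q^2$ lexicographically. Hence $\lex$ preserves $\fA$.

Let $s,t$ be tuples in a relation $R$ of $\fA$. Put $s'\coloneqq\lex(s,t)$ and $t'\coloneqq\alpha\lex(t,s)$. Here we choose $\alpha\in\Aut(\Q;<)$ so that all entries of $t'$ lie above the $s'_p$ with $s_p\leq0$ and below the $s'_p$ with $s_p>0$. Then $\min(s',t')$ is ordered like $\lel(s,t)$. Two of its entries coincide only if the corresponding entries coincide both in $s'$ and in $t'$. So $F(s',t')\in R$ is ordered like $\lel(s,t)$ as well, and $\lel(s,t)\in R$.
\end{proof}

In the presence of a min-injection, membership of an injective tuple in a relation can be tested for one order and one position at a time.

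\begin{lem}\label{lem:local}
Let $V$ be finite and let $R\subseteq D^V$ be preserved by $H$ and by a min-injection $F$. Suppose that $R$ contains an injective tuple. Let $t\in D^V$ be injective, and suppose that for all $i\in[k]$ and $x\in V$ there is $r\in R$ such that $r(x)<_ir(y)$ for all $y$ with $t(x)<_it(y)$. Then $t\in R$.
\end{lem}
\begin{proof}
Consider injective tuples $s\in R$ together with sets $U_1,\dots,U_k\subseteq V$ such that, for each $i$, the set $t(U_i)$ is a final segment of $t(V)$ in $<_i$, and $<_i$ orders $s|_{U_i}$ like $t|_{U_i}$. Empty sets are allowed, so such data exist. Choose them with $\sum_i|U_i|$ maximal. If all $U_i$ equal $V$, then $t$ lies in the orbit of $s$ and we are done.

Suppose that $U_j\neq V$, and let $x\in V\setminus U_j$ be such that $t(x)$ is $<_j$-maximal. By assumption there is $r\in R$ with $r(x)<_jr(y)$ for all $y\in U_j$. By placement we may assume that
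\begin{itemize}
\item in $<_j$, all entries of $s$ lie above $r(x)$ and below every $r(y)$ with $y\in U_j$;
\item in every other order, all entries of $s$ lie below all entries of $r$.
\end{itemize}
The tuple $F(s,r)\in R$ is injective. For $i\neq j$ we have $\mn_i(s,r)=s$, so $<_i$ orders $F(s,r)$ like $s$. The tuple $\mn_j(s,r)$ agrees with $s$ on $U_j$, and its value at $x$ is smaller than its values on $U_j$. Hence $F(s,r)$ allows us to add $x$ to $U_j$, contrary to maximality.
\end{proof}

\subsection{The Algorithm}
Let $\fA$ be a first-order reduct of $\fP_k$ with finite signature that is preserved by a min-injection $F$. Since $F$ preserves every $<_i$, we may assume that $\fA$ is a first-order expansion of $\fP_k$. We adapt the method of blocked variables and contractions that Bodirsky and K\'ara~\cite{BK10b} developed for $\lel$. The new difficulty is that an obstruction in one order need not force all its variables to be equal. Instead, it leads to an obstruction in another order.

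Consider an instance with variable set $V$, and write $V_\gamma$ for the set of variables of a constraint $\gamma$. Let $\prec$ be a signed order, $W\subseteq V$, and $x\in W$. We say that $x$ is \emph{$\prec$-blocked in $W$} if there is a constraint $\gamma$ with $x\in V_\gamma$ that has no solution $r$ with
\[
r(x)\prec r(y)\quad\text{for all }y\in(W\cap V_\gamma)\setminus\{x\}.
\]
A non-empty set $W$ is \emph{$\prec$-blocked} if all its elements are $\prec$-blocked in $W$. It is \emph{blocked} if it is $\prec$-blocked for some signed order $\prec$.

\begin{lem}\label{lem:blocked}
Every solution of the instance is constant on every inclusion-minimal blocked set.
\end{lem}
\begin{proof}
Let $W$ be such a set, say $\prec$-blocked, and let $s$ be a solution. Let $M\subseteq W$ be the set of variables at which $s|_W$ takes its $\prec$-least value. Take $\prec^*$ and $f$ from Lemma~\ref{lem:lex}. We show that $M$ is $\prec^*$-blocked, which implies $M=W$.

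Let $x\in M$, and let $\gamma$ witness that $x$ is $\prec$-blocked in $W$. Suppose that $\gamma$ has a solution $r$ with $r(x)\prec^*r(y)$ for all $y\in(M\cap V_\gamma)\setminus\{x\}$. Then $f(s|_{V_\gamma},r)$ is a solution of $\gamma$ in which $x$ lies strictly $\prec$-below all other variables of $W\cap V_\gamma$. This contradicts the choice of $\gamma$. So $x$ is $\prec^*$-blocked in $M$.
\end{proof}

\begin{thm}\label{thm:P}
If a first-order reduct $\fA$ of $\fP_k$ with finite signature is preserved by a min-injection, then $\CSP(\fA)$ is in P.
\end{thm}
\begin{proof}
We repeatedly apply the first applicable rule of the following list.
\begin{enumerate}
\item If some constraint has no solution, reject.
\item If two distinct variables of a constraint are equal in all solutions of this constraint, identify them throughout the instance.
\item If there is a blocked set, identify all variables of an inclusion-minimal one.
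\item Accept.
\end{enumerate}

\emph{Running time.} The signature is finite, so every question about a single constraint is answered by a fixed finite table. A variable that is $\prec$-blocked in $W$ is $\prec$-blocked in every superset of $W$. We can therefore test whether a set $U$ has a $\prec$-blocked subset: repeatedly delete a variable that is not $\prec$-blocked in the current set, and check whether anything remains. To find a minimal blocked set, start from $V$ and delete variables as long as the remaining set has a blocked subset. If rule~(1) does not apply, then no singleton is blocked. So rules~(2) and~(3) decrease the number of variables, and the algorithm runs in polynomial time.

\emph{Correctness.} Rule~(2) clearly does not affect satisfiability, and by Lemma~\ref{lem:blocked} neither does rule~(3). So rejection is correct. Suppose that the algorithm accepts, and let $V$ be the set of the $n$ remaining variables. There is no blocked set. For each $i\in[k]$ we can thus enumerate $V$ as $x^i_1,\dots,x^i_n$ such that no $x^i_p$ is $<_i$-blocked in $\{x^i_p,\dots,x^i_n\}$. Choose $t\colon V\to D$ with $t(x^i_1)<_i\dots<_it(x^i_n)$ for all $i$.

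Let $\gamma$ be a constraint. As rules~(1) and~(2) do not apply, $\gamma$ has a solution, and any two of its variables differ in some solution. Combining these solutions with the injection $F$ gives an injective solution of $\gamma$. By the choice of the enumerations, Lemma~\ref{lem:local} applies to the set of solutions of $\gamma$ and to $t|_{V_\gamma}$. Hence $t$ satisfies $\gamma$.
\end{proof}

Mixing the orders produces tractable relations that unions of theories do not provide.

\begin{exa}\label{exa:new}
Let $R$ be defined in $\fP_2$ by
\[
(x\geq_1y\vee x\geq_1z)\ \wedge\ x\geq_2y\ \wedge\ x\geq_2z .
\]
For $i\in\{1,2\}$, order the pairs $(a,b)\in D^2$ first by $\mn_i(a,b)$ in $<_i$, then by $a$ in $<_2$, and then by $b$ in $<_2$. An embedding of $D^2$ with these two orders into $\fP_2$ is a min-injection. It preserves $R$, because $\mn_1$ preserves the first conjunct, $\mn_2$ preserves the other two, and those two ensure that ties are never broken against $x$. So $\CSP(\fP_2;\neq,R)$ is in P.

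The first conjunct on its own gives an NP-complete expansion of $\fP_2$ by Theorem~\ref{thm:exp}. Indeed, it pp-defines $x=y\leq_1z\vee x=z\leq_1y$, which no binary injection preserves. Moreover, $R$ is not pp-definable from relations that each involve one order and are preserved by $\lel$ or its dual. All such relations are preserved by an operation that acts as $\lex$ in each order. Applied to tuples of $R$ with $x=y<_1z$ and with $x=z<_1y$, this operation violates the first conjunct.
\end{exa}

\section{First-Order Expansions}\label{sec:exp}
In this section $k\geq2$ and $\fA$ is a first-order expansion of $\fP_k$. The main device is to enclose a variable between new variables in one order and then to quantify it away. The new variables are then unconstrained in all other orders.

\begin{defi}
The orders are \emph{independent} in $\fA$ if the following holds for every pp-formula $\phi$ and all $\Phi_1,\dots,\Phi_k$, where $\Phi_i$ is a possibly empty conjunction of atoms $x<_iy$: if each $\phi\wedge\Phi_i$ is satisfiable in $\fA$, then so is $\phi\wedge\Phi_1\wedge\dots\wedge\Phi_k$.
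\end{defi}

\begin{lem}\label{lem:indep}
If the orders are not independent in $\fA$, then $\fA$ pp-constructs $K_3$.
\end{lem}
\begin{proof}
Let $\phi,\Phi_1,\dots,\Phi_k$ be a counterexample. Among the atoms of $\Phi_1,\dots,\Phi_k$, choose a minimal set that is unsatisfiable together with $\phi$. It contains atoms $q<_ip$ and $s<_jr$ with $i\neq j$. Let $\psi(\bar w)$ be the conjunction of $\phi$ with the other atoms of the set, where $\bar w$ lists all free variables and includes $p,q,r,s$. Then $\psi$ implies $p\leq_iq\vee r\leq_js$. By minimality, $\psi$ has a solution with $p\leq_iq$ and $s<_jr$, and a solution with $q<_ip$ and $r\leq_js$. We claim that
\[
\theta(x,y,u,v)\coloneqq\exists\bar w\,\big(\psi(\bar w)\wedge x<_ip\wedge q<_iy\wedge u<_jr\wedge s<_jv\big)
\]
defines $x<_iy\vee u<_jv$. It clearly implies this disjunction. Conversely, let $x,y,u,v\in D$ with $x<_iy$, and take the first of the two solutions. By placement we can move it so that in $<_i$ it lies entirely between $x$ and $y$, while in $<_j$ the elements $u$ and $v$ lie between the values of $s$ and $r$. It then witnesses $\theta(x,y,u,v)$. If $u<_jv$, we use the second solution in the same way.

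It follows that $\exists a,b\,(\theta(x,y,a,b)\wedge\theta(u,v,b,a))$ defines $x<_iy\vee u<_iv$. Hence
\[
(x<_iy\vee z<_iy)\wedge(y<_ix\vee y<_iz)
\]
is pp-definable in $\fA$. This is $\Betw$ with respect to $<_i$, so Theorem~\ref{thm:BK} applies.
\end{proof}

Independence also yields injective solutions. Here it is essential that $k\geq2$. Call a formula \emph{separating} if any two of its free variables take different values in some solution.

\begin{lem}\label{lem:inj}
Suppose that the orders are independent in $\fA$. Let $\phi$ be a separating pp-formula, and let $\Phi$ be a conjunction of atoms $x<_iy$, with $i\in[k]$, on its free variables. If $\phi\wedge\Phi$ is satisfiable, then it has an injective solution.
\end{lem}
\begin{proof}
We first show: if $\psi$ is a separating pp-formula with free variables including $u,v$, and $\psi\wedge u<_iv$ is satisfiable, then $\psi\wedge u<_iv$ is separating. Let $x,y$ be distinct free variables and choose $j\neq i$. After possibly exchanging $x$ and $y$, the formula $\psi\wedge x<_jy$ is satisfiable. By independence, so is $\psi\wedge u<_iv\wedge x<_jy$, as required.

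Adding the atoms of $\Phi$ one by one, we see that $\phi\wedge\Phi$ is separating. We then go through all pairs $x,y$ of distinct free variables and add $x<_1y$ or $y<_1x$, whichever keeps the formula satisfiable. The formula stays separating, so one of the two choices is always possible. The solutions of the final formula are injective.
\end{proof}

\begin{lem}\label{lem:oneorder}
Suppose that $\fA$ does not pp-construct $K_3$, and let $i\in[k]$. After possibly reversing $<_i$, the following holds. For every $n$-ary relation $R$ that is pp-definable in $\fA$ and all $s,t\in R$, there is $r\in R$ such that for all $p,q\in[n]$
\[
\mn_i(s_p,t_p)<_i\mn_i(s_q,t_q)\quad\Longrightarrow\quad r_p<_ir_q.
\]
\end{lem}
\begin{proof}
Identify $(D;<_i)$ with $(\Q;<)$. Let $\fA_i$ be the temporal structure of all relations that are both pp-definable in $\fA$ and first-order definable in $(D;<_i)$. One of the operations of Theorem~\ref{thm:BK} preserves $\fA_i$. Otherwise finitely many relations of $\fA_i$ would witness the failure, and $\fA$ would pp-construct $K_3$. The operation is not constant, because $<_i$ is a relation of $\fA_i$. Reversing $<_i$ if necessary, we may assume that it is $\min$, $\mi$, $\mx$, or $\lel$. In each case $\fA_i$ has a polymorphism $f$ that refines the minimum; for $\lel$ this is Lemma~\ref{lem:ll}.

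Given $R$, define a $2n$-ary relation $T$ by
\[
T(l,u)\ :\Longleftrightarrow\ \exists x\,\Big(R(x)\wedge\bigwedge_{p\in[n]}l_p<_ix_p<_iu_p\Big).
\]
Suppose that $x$ witnesses $T(l,u)$ and that $<_i$ orders $(l',u')$ like $(l,u)$. By placement, some $\alpha x$ with $\alpha\in H$ satisfies towards $(l',u')$ all strict $<_i$-inequalities that $x$ satisfies towards $(l,u)$. So $T(l',u')$ holds. Hence $T$ is a relation of $\fA_i$, and $f$ preserves it.

Choose a rational $\varepsilon>0$ such that any two distinct values among the entries of $s$ and $t$ differ by more than $2\varepsilon$. The tuples $(s-\varepsilon,s+\varepsilon)$ and $(t-\varepsilon,t+\varepsilon)$ lie in $T$. Applying $f$, we obtain $r\in R$ with
\[
f(s_p-\varepsilon,t_p-\varepsilon)<r_p<f(s_p+\varepsilon,t_p+\varepsilon)\quad\text{for all }p\in[n].
\]
If $\min(s_p,t_p)<\min(s_q,t_q)$, then $\min(s_p,t_p)+\varepsilon<\min(s_q,t_q)-\varepsilon$. Since $f$ refines the minimum, the upper bound for $r_p$ is then smaller than the lower bound for $r_q$.
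\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exp}]
The first assertion is Theorem~\ref{thm:P}. For the second, suppose that $\fA$ does not pp-construct $K_3$. Reverse orders so that the conclusion of Lemma~\ref{lem:oneorder} holds for every $i$. By Lemma~\ref{lem:indep}, the orders are independent.

Let $S\subseteq D$ be finite and non-empty, and enumerate $S^2$ without repetitions as $(s_1,t_1),\dots,(s_n,t_n)$. The relation
\[
R\coloneqq\{f(s,t)\mid f\text{ is a binary polymorphism of }\fA\}
\]
is preserved by all polymorphisms of $\fA$, so it is pp-definable by Theorem~\ref{thm:galois}. It contains $s$ and $t$, and therefore $R(x_1,\dots,x_n)$ is separating. Let $\Phi_i$ be the conjunction of all atoms $x_p<_ix_q$ with $\mn_i(s_p,t_p)<_i\mn_i(s_q,t_q)$. Each $R\wedge\Phi_i$ is satisfiable by Lemma~\ref{lem:oneorder}. By independence and Lemma~\ref{lem:inj}, the formula $R\wedge\Phi_1\wedge\dots\wedge\Phi_k$ has an injective solution $f(s,t)$. This $f$ satisfies the conditions of Definition~\ref{def:mininj} on $S^2$. By Lemma~\ref{lem:compact}, $\fA$ is preserved by a min-injection.
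\end{proof}

\section{Primitive Positive Constructibility of the Orders}\label{sec:orders}
Until the proof of Theorem~\ref{thm:main} at the end of this section, $k\geq2$ and $\fA$ is a first-order reduct of $\fP_k$.

\subsection{Model-Complete Cores}
Canonical functions were used to locate model-complete cores by Mottet and Pinsker~\cite{MP21}. For $\fP_k$ there is a short direct argument. For $g\colon D\to D$ and a relation $R$, put $g^{-1}(R)\coloneqq\{t\mid g(t)\in R\}$.

\begin{lem}\label{lem:core}
If $\fA$ is not a model-complete core, then it has an endomorphism $g$ such that
\begin{enumerate}
\item $g$ is constant, or
\item for some $j\in[k]$, each of $g^{-1}(<_1),\dots,g^{-1}(<_k)$ is a signed order different from $<_j$ and $>_j$.
\end{enumerate}
In both cases, $\fA$ is homomorphically equivalent to a first-order reduct of $\fP_{k-1}$.
\end{lem}
\begin{proof}
The \emph{pp-type} of a tuple is the set of pp-formulas that it satisfies. Call a tuple of $\fA$ \emph{maximal} if its pp-type is not properly contained in that of another tuple of $\fA$ of the same length. By Theorem~\ref{thm:core} there are a model-complete core $\fC$ and homomorphisms $h\colon\fA\to\fC$ and $e\colon\fC\to\fA$. Every tuple of the form $e(c)$ is maximal. Indeed, suppose that the pp-type of $b$ contains that of $e(c)$. Then $h(b)$ satisfies the pp-definition of the orbit of $c$. So every pp-formula that holds for $b$ holds for $h(b)$, hence for $c$, and hence for $e(c)$.

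Apply Theorem~\ref{thm:canon} to $e\circ h$. We obtain a canonical endomorphism $g$ of $\fA$ such that all tuples over $g(D)$ are maximal. The kernel of $g$ and the relations $g^{-1}(<_i)$ are $H$-invariant. By Lemma~\ref{lem:arrow}, either $g$ is constant, or $g$ is injective and every $g^{-1}(<_i)$ is a signed order.

Suppose that neither (1) nor (2) holds. Then the $g^{-1}(<_i)$ arise from $<_1,\dots,<_k$ by permuting and reversing, so $g(D)$ induces a copy of $\fP_k$. Thus every $H$-orbit contains a tuple over $g(D)$, and all tuples of $\fA$ are maximal. Consequently, the endomorphisms of $\fA$ preserve the complements of all existentially positively definable relations. By Theorem~\ref{thm:galois}, these relations are closed under complement. They are also closed under intersection and projection, so they include all first-order definable relations. Hence $\fA$ is a model-complete core, a contradiction.

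For the last assertion, replace each relation $R$ of $\fA$ by $g^{-1}(R)$ and call the result $\fA'$. The identity is a homomorphism $\fA\to\fA'$, and $g$ is a homomorphism $\fA'\to\fA$. In case~(1) the relations of $\fA'$ are empty or full. In case~(2) they are definable from the orders other than $<_j$, because the relations of $\fA$ have quantifier-free definitions in $\fP_k$.
\end{proof}

\subsection{Defining the Orders on a Box}
An \emph{$i$-interval} is a set $\{x\mid a<_ix<_ib\}$ with $a<_ib$ in $D$. A \emph{box} is a set $I_1\cap\dots\cap I_k$, where $I_i$ is an $i$-interval, called its \emph{$i$-th side}. Placement gives the following facts.
\begin{itemize}
\item Every box has the extension property of $\fP_k$, so it induces a copy of $\fP_k$.
\item Every box contains a box none of whose sides meets a given finite set.
\item For all boxes $B$ and $C$ there is $\alpha\in H$ with $\alpha(B)\subseteq C$, and hence $B\subseteq\alpha^{-1}(C)$. It suffices to place the endpoints of the sides of $B$ inside $C$.
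\end{itemize}
In this subsection, \emph{definable} means first-order definable in $\fA$ with parameters. Since $H\subseteq\Aut(\fA)$, the image of a definable relation under an element of $H$ is definable.

\begin{lem}\label{lem:wall}
Suppose that $<_j$ is not redundant for $\fA$. Then there are a relation $R$ that is first-order definable in $\fA$ without parameters, a tuple $c$, and boxes $B,B'$ with the same $j$-th side, such that no side of $B$ or $B'$ contains an entry of $c$ and
\[
R(x,y,c)\Longleftrightarrow x<_jy\qquad\text{for all }x\in B\text{ and }y\in B'.
\]
\end{lem}
\begin{proof}
By Theorem~\ref{thm:galois} there are a relation $R$ of $\fA$ and tuples $s\in R$, $s'\notin R$ that are ordered alike by every $<_i$ with $i\neq j$. In particular, they satisfy the same equalities. After identifying arguments of $R$, we may assume that they are injective.

We can pass from the $<_j$-order of $s$ to that of $s'$ by repeatedly exchanging two adjacent entries while keeping the other orders. Every intermediate arrangement is realised in $\fP_k$, and at some step we leave $R$. So we may assume that $s$ and $s'$ differ by a single exchange. After permuting the arguments of $R$, we have $s=(a,b,c)$, where $a<_jb$ are the exchanged entries.

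Choose a $j$-interval that contains $a$ and $b$ but no entry of $c$. For each $i\neq j$, choose disjoint $i$-intervals around $a$ and around $b$ that contain no entry of $c$. These intervals are the sides of disjoint boxes $B\ni a$ and $B'\ni b$. For $x\in B$ and $y\in B'$, the tuple $(x,y,c)$ lies in the $H$-orbit of $s$ if $x<_jy$, and in that of $s'$ otherwise.
\end{proof}

We have no control over $R$ outside the two boxes, and the boxes need not be definable. The next lemma overcomes this problem.

\begin{lem}\label{lem:small}
Suppose that no order is redundant for $\fA$. Then every box has a definable subset that contains a box.
\end{lem}
\begin{proof}
Fix $j\in[k]$, take $R,c,B,B'$ from Lemma~\ref{lem:wall}, and let $J_j$ be the common $j$-th side of the boxes. Choose $y_1,\dots,y_k,z_1,\dots,z_k\in B'$ such that
\begin{align*}
&y_1<_j\dots<_jy_k<_jz_1<_j\dots<_jz_k,\\
&y_1<_iz_1<_iy_2<_iz_2<_i\dots<_iy_k<_iz_k\qquad\text{for all }i\neq j.
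\end{align*}
Consider the definable set
\[
X_j\coloneqq\{x\in D\mid\neg R(x,y_m,c)\wedge R(x,z_m,c)\text{ for all }m\in[k]\}.
\]
It contains the box $\{x\in B\mid y_k<_jx<_jz_1\}$.

We claim that $X_j\subseteq J_j$. Let $x\in X_j$ and $m\in[k]$. The tuples $(y_m,c)$ and $(z_m,c)$ lie in the same $H$-orbit, but $(x,y_m,c)$ and $(x,z_m,c)$ do not. So there is an index $i(m)$ with
\[
y_m\leq_{i(m)}x\leq_{i(m)}z_m .
\]
For $i\neq j$, the $k$ closed $<_i$-intervals from $y_m$ to $z_m$ are pairwise disjoint. Hence each of the $k-1$ indices $i\neq j$ equals $i(m)$ for at most one $m$. It follows that $i(m)=j$ for some $m$, and so $x\in J_j$.

Now fix a box $C$, and choose $\alpha_j\in H$ with $C\subseteq\alpha_j(X_j)$ for each $j\in[k]$. The definable set $\bigcap_j\alpha_j(X_j)$ contains $C$ and is contained in the box $\bigcap_j\alpha_j(J_j)$. An element of $H$ maps the latter box into any given box.
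\end{proof}

\begin{lem}\label{lem:sandwich}
Suppose that $\fA$ is a model-complete core for which no order is redundant, and let $j\in[k]$. Then there are a box $C$ and a binary relation $L$, pp-definable in $\fA$ with parameters, such that
\[
({<_j}\cap C^2)\ \subseteq\ L\ \subseteq\ {<_j}.
\]
\end{lem}
\begin{proof}
Take $R,c,B,B'$ from Lemma~\ref{lem:wall}. By Lemma~\ref{lem:small} there is a definable set $Y\subseteq B'$ that contains a box. Let $J$ be the $j$-th side of that box. It meets the common $j$-th side of $B'$ and $B$, so $B\cap J$ is a box. Again by Lemma~\ref{lem:small}, there is a definable set $X\subseteq B\cap J$ that contains a box $C$. Define
\[
M(x,x')\ :\Longleftrightarrow\ x,x'\in X\ \wedge\ \exists y\in Y\,\big(R(x,y,c)\wedge\neg R(x',y,c)\big).
\]
If $M(x,x')$ holds with witness $y$, then $x<_jy\leq_jx'$. Conversely, if $x<_jx'$ lie in $X\subseteq J$, then the box inside $Y$ has an element that lies $<_j$-between them. So $M={<_j}\cap X^2$.

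It remains to replace $M$ by a pp-definable relation. Let $d$ be the tuple of all parameters in the definition of $M$. Shrink $C$ so that none of its sides contains an entry of $d$. Put
\begin{align*}
E&\coloneqq\{(x,z)\in C^2\mid x<_jz\text{ and }x<_iz\text{ for all }i\neq j\},\\
E'&\coloneqq\{(z,x')\in C^2\mid z<_jx'\text{ and }z>_ix'\text{ for all }i\neq j\}.
\end{align*}
Each of these sets lies in a single orbit of the stabiliser of $d$ in $H$. Hence $E\subseteq O$ and $E'\subseteq O'$ for orbits $O,O'$ of the stabiliser of $d$ in $\Aut(\fA)$. Since $\fA$ is a model-complete core, $O$ and $O'$ are pp-definable with parameters $d$. The stabiliser preserves $M$, and $M$ contains the non-empty sets $E$ and $E'$. So $O,O'\subseteq M\subseteq{<_j}$.

Let $L$ be defined by $\exists z\,(O(x,z)\wedge O'(z,x'))$. Then $L\subseteq{<_j}$. If $x<_jx'$ lie in $C$, then some $z\in C$ lies between them in $<_j$ and above both in every other order. This $z$ witnesses $L(x,x')$.
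\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
For each $j\in[k]$, take $L_j$ and $C_j$ from Lemma~\ref{lem:sandwich}. Replacing each pair $(L_j,C_j)$ by its image under a suitable element of $H$, we may assume that all $C_j$ contain a common box $C$. By Theorem~\ref{thm:pp}, $\fA$ pp-constructs $(\fA;L_1,\dots,L_k)$. The identity is a homomorphism from this structure to $(\fA;<_1,\dots,<_k)$. An embedding of $\fP_k$ into $C$ maps every tuple into its own $H$-orbit, so it is a homomorphism in the other direction. Thus the two structures are homomorphically equivalent.
\end{proof}

\subsection{The Complexity Dichotomy}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In cases (1) and (2), $\CSP(\fA)$ is in P by Theorems~\ref{thm:BK} and~\ref{thm:P}. Since $\CSP(\fA)$ is always in NP, it suffices to show that (1) or (2) holds whenever $\fA$ does not pp-construct $K_3$.

Choose $\ell\geq1$ minimal such that $\fA$ is homomorphically equivalent to a first-order reduct $\fB$ of $\fP_\ell$. Then $\fB$ does not pp-construct $K_3$ either. If $\ell=1$, then (1) holds by Theorem~\ref{thm:BK}. Let $\ell\geq2$. By minimality, no order is redundant for $\fB$, and $\fB$ is a model-complete core by Lemma~\ref{lem:core}. By Theorem~\ref{thm:orders} and transitivity, $(\fB;<_1,\dots,<_\ell)$ does not pp-construct $K_3$. By Theorem~\ref{thm:exp}, it is preserved by a min-injection after some orders have been reversed. Reversing orders yields an isomorphic copy of $\fP_\ell$, so (2) holds.
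\end{proof}

\section{Combinations of Theories}\label{sec:comb}
We use the following standard observation (see~\cite{BG20,BGR22}). Let $\fA_1,\dots,\fA_m$ be countably infinite structures with pairwise disjoint signatures. An instance of $\CSP(\bigcup_i\Th(\fA_i))$ is satisfiable if and only if, for each $i$, the constraints in the signature of $\fA_i$ have a solution in $\fA_i$, and these $m$ solutions can be chosen to identify exactly the same variables. One direction holds because the theories are complete. For the other, one identifies the domains along bijections that match the solutions.

\subsection{Temporal Theories}

\begin{proof}[Proof of Theorem~\ref{thm:unions}]
After renumbering, let $\fA_1,\dots,\fA_k$ be those structures that are not preserved by all permutations. If $k\leq1$, then by the observation our problem is the CSP of the temporal structure that carries the relations of all $\fA_i$. The claim then follows from Theorem~\ref{thm:BK}.

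Let $k\geq2$, so that (3) fails. Define a first-order reduct $\fB$ of $\fP_k$ as follows. For $i\leq k$, interpret the relations of $\fA_i$ with respect to $<_i$. For $i>k$, interpret them by their definitions in terms of equality. Then $\fB$ is a model of every $\Th(\fA_i)$. Solutions in the $\fA_i$ that identify the same variables give $k$ linear orders on the classes of variables, and hence a solution in $\fB$. So our problem equals $\CSP(\fB)$.

If (1) holds, then $\fB$ has a constant endomorphism and $\CSP(\fB)$ is in P. Suppose that (2) holds. After reversing some orders, Lemma~\ref{lem:ll} gives for each $i\leq k$ a min-injection $F_i$ of $(D;<_i)$ that preserves the relations from $\fA_i$. Pull back $<_i$ along $F_i$ to $D^2$, and let $F$ embed $D^2$ with these $k$ orders into $\fP_k$. Then $F$ is a min-injection that preserves the relations from $\fA_1,\dots,\fA_k$. The remaining relations are defined by equalities and are preserved by some binary injection, hence by $F$. So $\CSP(\fB)$ is in P by Theorem~\ref{thm:P}.

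Now suppose that (1) and (2) fail. For each $j\leq k$ there are a relation $R$ from $\fA_j$ and tuples $s\in R$, $s'\notin R$ that satisfy the same equalities. Membership in $R$ depends on $<_j$ only, so we may assume that all other orders arrange $s$ and $s'$ alike. Hence $<_j$ is not redundant. Moreover, $\fB$ has no endomorphism $g$ such that $g^{-1}(<_j)$ is a signed order $\prec$ different from $<_j$ and $>_j$. To see this, choose a tuple $t$ that $<_j$ arranges like $s$, and that $\prec$ arranges as $<_j$ arranges $s'$. Then $t\in R$ but $g(t)\notin R$. As (1) fails, $\fB$ has no constant endomorphism either. So $\fB$ is a model-complete core by Lemma~\ref{lem:core}.

If $\fB$ were preserved by a min-injection after reversing some orders, then Lemma~\ref{lem:ll} would give (2). Thus $\fB$ pp-constructs $K_3$ by Theorems~\ref{thm:orders} and~\ref{thm:exp}.
\end{proof}

\begin{rem}\label{rem:source}
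In place of our condition~(2), item~(1) of \cite[Theorem~1.1]{BGR22} requires that each $\fA_i$ have a binary injective polymorphism and a CSP in P. There, tractability has to be understood for $(\fA_i;\neq)$. Indeed, $(\Q;<)$ and $(\Q;\Betw\cup\{(a,a,a)\mid a\in\Q\})$ are both preserved by $\lex$ and have CSPs in P. Their combination is NP-hard, because a chain of constraints from the first structure forces all variables to be distinct, and the second structure then expresses the Betweenness problem.
\end{rem}

\subsection{A Counterexample for General Structures}
Following~\cite{BG20}, a structure \emph{can prevent crosses} if some pp-formula $\phi(x,y,u,v)$ has a solution with $x=y$ in which $x,u,v$ are distinct, has a solution with $u=v$ in which $x,y,u$ are distinct, and has no solution with $x=y$ and $u=v$.

The conjecture of \cite[Section~7]{BGR22} concerns two countably infinite $\omega$-categorical structures without algebraicity that can prevent crosses and are not preserved by all permutations. It predicts that their combination is NP-hard if one of them has neither a binary injective nor a constant polymorphism.

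Let $U\subseteq\N$ be infinite and co-infinite, and let $\fA_1\coloneqq(\N;R)$, where $R(x,y,u,v)$ is
\[
(x=y\in U\ \wedge\ u,v\notin U\ \wedge\ u\neq v)\ \vee\ (u=v\in U\ \wedge\ x,y\notin U\ \wedge\ x\neq y).
\]
Let $\fA_2$ be the random graph with its edge relation $E$ and the relation $N$ of distinct non-adjacent pairs. Both structures are $\omega$-categorical and have no algebraicity, and neither is preserved by all permutations. The formulas $R(x,y,u,v)$ and $E(x,u)\wedge N(y,v)$ show that they can prevent crosses. No constant operation preserves $R$. No binary injection preserves $R$ either, since it maps two tuples satisfying different disjuncts to a tuple with $x\neq y$ and $u\neq v$. So the conjecture predicts NP-hardness.

\begin{prop}\label{prop:counter}
$\CSP(\Th(\fA_1)\cup\Th(\fA_2))$ is in P.
\end{prop}
\begin{proof}
We reduce to 2-SAT. We may assume that the instance contains neither equalities nor $\bot$. Let $\approx$ be the least equivalence relation on the variables such that $x\approx y$ and $u\approx v$ for each constraint $R(x,y,u,v)$. Introduce one Boolean variable for each class, and write $b_x$ for that of the class of $x$. Let $e(x,y)$ stand for `true' if $x$ and $y$ are the same variable, for $b_x$ if they are distinct and $x\approx y$, and for `false' otherwise. Consider the following conditions, all of which can be written in 2-CNF:
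\begin{itemize}
\item $b_x\neq b_u$, $\ e(x,y)\to b_x$, and $e(u,v)\to b_u$, for each constraint $R(x,y,u,v)$;
\item $\neg e(x,y)$, for each constraint $E(x,y)$ or $N(x,y)$;
\item $\neg e(x,x')\vee\neg e(y,y')$ and $\neg e(x,y')\vee\neg e(y,x')$, for each pair of constraints $E(x,y)$ and $N(x',y')$.
\end{itemize}

Suppose that the instance has solutions $s_1$ in $\fA_1$ and $s_2$ in $\fA_2$ that identify the same variables. By the definition of $R$, each $\approx$-class is mapped by $s_1$ either to a single element of $U$ or into the complement of $U$. Make $b_x$ true if and only if $s_1(x)\in U$. Then $e(x,y)$ implies that both solutions identify $x$ and $y$, and all conditions hold.

Conversely, under a satisfying assignment, $e$ is an equivalence relation on the variables. Map its classes injectively to $\N$, sending the class of $x$ into $U$ exactly if $b_x$ is true. By the first group of conditions, this satisfies all $R$-constraints. By the other two groups, the $E$-constraints define a loopless graph on the classes in which every $N$-constraint joins distinct non-adjacent vertices. Embedding this graph into the random graph gives a solution in $\fA_2$ that identifies the same variables.
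\end{proof}

\section{Conclusion and Outlook}
Every CSP whose template is first-order definable over finitely many generic linear orders is in P or NP-complete. Up to homomorphic equivalence, the tractable templates are the tractable temporal structures and the structures with a min-injection. So once two orders are really needed, the four kinds of non-constant tractable temporal polymorphisms give way to a single one, and one algorithm suffices.

Theorem~\ref{thm:orders} reduces first-order reducts to first-order expansions without a classification of permutation groups. It would be interesting to know whether the same approach works for the algebraic powers of $(\Q;<)$, whose first-order reducts were left open in~\cite{BJMMS24}. Concerning combinations in general, the structure $\fA_1$ of Proposition~\ref{prop:counter} has two orbits of elements, and the proof relies on this. We therefore ask the following.

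\begin{qu}
Let $\fA_1$ and $\fA_2$ be countably infinite $\omega$-categorical structures with disjoint finite signatures, without algebraicity, and with transitive automorphism groups. Suppose that $\fA_1$ has no binary injective polymorphism and that $\fA_2$ can prevent crosses. Is $\CSP(\Th(\fA_1)\cup\Th(\fA_2))$ NP-hard?
\end{qu}

\begin{thebibliography}{BJM+24}

\bibitem[BG20]{BG20}
M.~Bodirsky and J.~Greiner.
The complexity of combinations of qualitative constraint satisfaction problems.
\emph{Log. Methods Comput. Sci.} 16(1), 2020. arXiv:1801.05965.

\bibitem[BGR22]{BGR22}
M.~Bodirsky, J.~Greiner, and J.~Rydval.
Tractable combinations of temporal CSPs.
\emph{Log. Methods Comput. Sci.} 18(2), 2022. arXiv:2012.05682.

\bibitem[BJM+24]{BJMMS24}
M.~Bodirsky, P.~Jonsson, B.~Martin, A.~Mottet, and \v{Z}.~Semani\v{s}inov\'a.
Complexity classification transfer for CSPs via algebraic products.
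\emph{SIAM J. Comput.} 53(5), 2024. arXiv:2211.03340.

\bibitem[BK10a]{BK10}
M.~Bodirsky and J.~K\'ara.
The complexity of temporal constraint satisfaction problems.
\emph{J. ACM} 57(2), 2010.

\bibitem[BK10b]{BK10b}
M.~Bodirsky and J.~K\'ara.
A fast algorithm and Datalog inexpressibility for temporal reasoning.
\emph{ACM Trans. Comput. Log.} 11(3), 2010.

\bibitem[BN06]{BN06}
M.~Bodirsky and J.~Ne\v{s}et\v{r}il.
Constraint satisfaction with countable homogeneous templates.
\emph{J. Logic Comput.} 16(3), 2006.

\bibitem[Bod07]{Bod07}
M.~Bodirsky.
Cores of countably categorical structures.
\emph{Log. Methods Comput. Sci.} 3(1), 2007.

\bibitem[Bod14]{Bod14}
M.~Bodirsky.
New Ramsey classes from old.
\emph{Electron. J. Combin.} 21(2), 2014.

\bibitem[Bod21]{Bod21}
M.~Bodirsky.
\emph{Complexity of Infinite-Domain Constraint Satisfaction}.
Lecture Notes in Logic 52, Cambridge University Press, 2021.

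\bibitem[BOP18]{BOP18}
L.~Barto, J.~Opr\v{s}al, and M.~Pinsker.
The wonderland of reflections.
\emph{Israel J. Math.} 223, 2018.

\bibitem[BP21]{BP21}
M.~Bodirsky and M.~Pinsker.
Canonical functions: a proof via topological dynamics.
\emph{Contrib. Discrete Math.} 16(2), 2021.

\bibitem[BPP21]{BPP21}
M.~Bodirsky, M.~Pinsker, and A.~Pongr\'acz.
Projective clone homomorphisms.
\emph{J. Symb. Log.} 86(1), 2021.

\bibitem[BPT13]{BPT13}
M.~Bodirsky, M.~Pinsker, and T.~Tsankov.
Decidability of definability.
\emph{J. Symb. Log.} 78(4), 2013.

\bibitem[LP15]{LP15}
J.~Linman and M.~Pinsker.
Permutations on the random permutation.
\emph{Electron. J. Combin.} 22(2), 2015.

\bibitem[MP21]{MP21}
A.~Mottet and M.~Pinsker.
Cores over Ramsey structures.
\emph{J. Symb. Log.} 86(1), 2021.

\bibitem[NO79]{NO79}
G.~Nelson and D.~C. Oppen.
Simplification by cooperating decision procedures.
\emph{ACM Trans. Program. Lang. Syst.} 1(2), 1979.

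\bibitem[Opp80]{Opp80}
D.~C. Oppen.
Complexity, convexity and combinations of theories.
\emph{Theoret. Comput. Sci.} 12, 1980.

\bibitem[She90]{She90}
S.~Shelah.
\emph{Classification Theory and the Number of Non-Isomorphic Models}.
Second edition, North-Holland, 1990.

\bibitem[Sim22]{Sim22}
P.~Simon.
NIP $\omega$-categorical structures: the rank 1 case.
\emph{Proc. Lond. Math. Soc.} 125(6), 2022.

\bibitem[Sok13]{Sok13}
M.~Soki\'c.
Ramsey property, ultrametric spaces, finite posets, and universal minimal flows.
\emph{Israel J. Math.} 194, 2013.

\end{thebibliography}

\end{document}
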